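# The symplectic $n!$-theorem via exterior powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Syed's symplectic version of Suslin's $n!$-theorem. The known proof rests on a computation with the $\mathbb A^1$-homotopy sheaves of symplectic groups. We replace that computation by linear algebra in an exterior algebra. From $\mathbb A^1$-homotopy theory we keep only Morel's degree theorem, as a statement about unimodular rows. The argument also extends Syed's second theorem to all fields of characteristic $\ne2$.

## 1. Introduction

All rings are commutative. Fix $n\ge0$ and put
$$N=2n+2,\qquad \varepsilon=\begin{cases}1&\text{if $n$ is even,}\\ 2&\text{if $n$ is odd.}\end{cases}$$

**Theorem.** *Let $R$ be an algebra over a field $k$ of characteristic $\neq2$, and let $(a_1,\dots,a_N)$ be a unimodular row over $R$. Let $r_1,\dots,r_N\ge1$ be integers with product $r$. Suppose that either*

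* *(a) $k$ is quadratically closed and $\varepsilon\,(N-1)!$ divides $r$, or*
* *(b) $2\varepsilon\,(N-1)!$ divides $r$.*

*Then $(a_1^{r_1},\dots,a_N^{r_N})$ is the first row of a matrix in $Sp_N(R)$.*

**Previous work.** Suslin [Su1] proved that, over any ring, this row is the first row of an invertible matrix when $(N-1)!$ divides $r$. Part (a) is the main theorem of Syed [Sy1], stated there for perfect $k$. Syed also proved (b) for finite fields and for perfect fields containing $\sqrt{-1}$.

His proof, the only one I know of, uses affine representability for $Sp_N$ to pass to the morphism of sheaves $\pi^{\mathbb A^1}_{N-1}(Sp_N)\to\mathbf K^{MW}_N$. The number $\varepsilon(N-1)!$ is then imported from Asok and Fasel's analysis of the cokernel of this morphism and its contractions [AF, Lemmas 3.1, 7.1, 7.2], which relies on Hermitian $K$-theory.

**What is new.** The proof below obtains both $(N-1)!$ and $\varepsilon$ by hand. It uses no homotopy sheaves of $Sp_N$, no representability theorem for $Sp_N$, no Hermitian $K$-theory, and no result of [Sy1] or [AF]. Like Syed's proof, it does use Morel's degree theorem. Part (b) is new for fields of characteristic $0$ without $\sqrt{-1}$.

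The idea is to complete a row to an invertible matrix, find a symplectic matrix of the same size with the same class in $K_1$, and compare first rows. This plan has been used for smooth affine algebras of bounded dimension, where the comparison comes from injective stability for $K_1$; see [G] and [Sy2, Theorem 3.6 and Remark 3.7]. The new observation is that over the universal ring, injective stability is unnecessary. Exterior powers show that the $K_1$-class of a matrix determines Suslin's symbol of its first row, and this symbol detects the rank of the degree.

The ingredients in Section 3 are classical. Lemma 1, the symbol $\operatorname{wt}$ and its formulas go back to Suslin [Su1, Su2]. The form in Lemma 4 is the usual pairing of spinors; compare [Su1, Lemma 5.3]. We include their short proofs.

## 2. Conventions and quoted results

Matrices act on rows from the right, and $e=e_1=(1,0,\dots,0)$. A *section* of $v\in Um_m(R)$ is a row $w$ with $vw^T=1$. The group $Sp_m$ preserves the alternating form with hyperbolic pairs $(e_1,e_2),(e_3,e_4),\dots$. Since $Sp_2=SL_2$, the theorem is clear for $N=2$, so we assume $N\ge4$.

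Put
$$K(R)=K_1(R)/R^\times\cong SK_1(R),$$
written additively, and let $[g]\in K(R)$ be the class of an invertible matrix $g$. We use the following textbook facts (see [Mi], [L]).

* Triangular matrices and signed permutation matrices have class $0$. The class of a block triangular matrix is the sum of the classes of its diagonal blocks. Also $[I+XY]=[I+YX]$ when these matrices are invertible.
* (Whitehead) A diagonal matrix in $SL_m(R)$ lies in $E_m(R)$.
* (Mennicke) The class in $K_1(R)$ of a matrix in $SL_2(R)$ depends only on its first row $(p,q)$, and is multiplicative in $p$.

We quote three further results. The first is an elementary lemma of Vaserstein.

**(V)** [SV, Lemma 5.5]. *For every ring $R$ and even $m\ge4$, we have $eE_m(R)=e\,(E_m(R)\cap Sp_m(R))$.*

The other two concern the universal ring
$$S=k[x_1,\dots,x_N,y_1,\dots,y_N]\Big/\Big(\sum x_iy_i-1\Big),$$
where $k$ is perfect of characteristic $\ne2$. Neither involves symplectic groups or factorials.

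**(S)** (Suslin [Su2, Theorem 2.3].) *The group $SK_1(S)$ is infinite cyclic, generated by the class $\sigma$ of the Suslin matrix of $(x,y)$.*

The Suslin matrix is recalled in Section 3.

For $v\in Um_N(S)$, let $\varphi_v$ be the $k$-algebra endomorphism of $S$ sending $x$ to $v$ and $y$ to a chosen section of $v$. Let $H$ be the hyperbolic plane in the Grothendieck–Witt ring $GW(k)$. Recall that $\gamma H=\operatorname{rank}(\gamma)H$ for all $\gamma\in GW(k)$. If $k$ is quadratically closed, the rank identifies $GW(k)$ with $\mathbb Z$.

**(M)** (Morel's degree theorem.)

1. *For $m>N$, the group $E_m(S)$ acts transitively on $Um_m(S)$.*
2. *There is a bijection $\deg\colon Um_N(S)/E_N(S)\to GW(k)$ such that*
$$\deg e=0,\qquad \deg\varphi_v(u)=\deg u\cdot\deg v,\qquad \deg(x_1,\dots,x_j^{2s},\dots,x_N)=sH\quad(s\ge1).$$

This is the computation of $[\mathbb A^N\setminus0,\mathbb A^m\setminus0]_{\mathbb A^1}$ in [Mo, Corollary 6.43]. That set is identified with $Um_m(S)/E_m(S)$ by [Mo, Remark 8.10] and [F, Theorem 2.1], and $\varphi_v(u)$ represents the composite of $u$ and $v$. For the degree of a power map, see [AFH, Proposition 2.1.9].

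## 3. Linear algebra over an arbitrary ring

### The factorial

**Lemma 1** (Suslin). *If $(v_1,\dots,v_m)$ is unimodular over a ring $R$, then $(v_1,v_2,v_3^2,\dots,v_m^{m-1})$ is the first row of a matrix in $GL_m(R)$.*

*Proof.* The case $m=1$ is clear. Let $m=p+1$ and $a=v_m$. By induction, applied over $R/(a)$, there is $\alpha\in M_p(R)$ with first row $(v_1,v_2,\dots,v_p^{p-1})$ whose determinant $d$ satisfies $\lambda d+\mu a=1$ for some $\lambda,\mu\in R$.

Put $D=\operatorname{diag}(a^p,1,\dots,1)$. Whitehead's lemma over $R/(d)$ gives $E\in E_p(R)$ with $aE\equiv D\pmod d$. Since $dI=\alpha\operatorname{adj}\alpha$, we can write $D=\alpha X+aE$. Then
$$\begin{pmatrix}\alpha&aI\\-\mu I&\lambda\operatorname{adj}\alpha\end{pmatrix}\begin{pmatrix}I&X\\0&E\end{pmatrix}=\begin{pmatrix}\alpha&D\\ *&*\end{pmatrix}.$$
This matrix is invertible, because the first factor has commuting blocks and block determinant $I$. Use the last $p-1$ diagonal entries of $D$ to clear the entries below them, and then delete their rows and columns. What remains is the required matrix. ∎

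### Exterior powers

For $g\in GL_N(R)$ put
$$\delta(g)=\sum_{i=0}^N(-1)^{i-1}[\Lambda^ig]\in K(R).$$
Since each $\Lambda^i$ is multiplicative, $\delta$ is a homomorphism.

**Lemma 2.** *The element $\delta(g)$ depends only on $[g]$.*

*Proof.* It suffices to show that $[g]=0$ implies $[\Lambda^ig]=0$ for all $i$. For some $s$, the matrix $g\oplus I_s$ is a product of invertible triangular matrices. Exterior powers of triangular matrices are triangular, so $[\Lambda^i(g\oplus I_s)]=0$. But $\Lambda^i(g\oplus I_s)$ is the direct sum of $\Lambda^ig$ and copies of the $\Lambda^jg$ with $j<i$. Induct on $i$. ∎

Let $\Lambda=\Lambda^+\oplus\Lambda^-$ be the exterior algebra of $R^N$, split into its even and odd parts. For rows $v,w$, consider the operator
$$c(v,w)\colon\Lambda\to\Lambda,\qquad \xi\mapsto v\wedge\xi+\iota_w\xi,$$
where $\iota_w$ is contraction with the linear form $z\mapsto zw^T$. Its square is the scalar $vw^T$. Let $C(v,w)$ be the matrix of its restriction $\Lambda^+\to\Lambda^-$ in the monomial bases. If $w$ is a section of $v$, this matrix is invertible, and we put
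$$\operatorname{wt}(v)=[C(v,w)]\in K(R).$$
This construction commutes with ring homomorphisms. Also $\operatorname{wt}(e)=0$, since $C(e,e)$ is a signed permutation matrix.

Fix an index $j$, and write $v=ae_j+v'$ and $w=be_j+w'$, where $v'$ and $w'$ have $j$-th entry $0$. Let $\Lambda'$ be the exterior algebra on the other basis vectors, and let $c'=c(v',w')$. For $\xi,\eta\in\Lambda'$, the operator $c(v,w)$ sends
$$\xi+e_j\wedge\eta\ \longmapsto\ e_j\wedge\big(a\xi-c'(\eta)\big)+\big(c'(\xi)+b\eta\big).$$
Hence, up to signed permutations of rows and columns,
$$C(v,w)=\begin{pmatrix}aI&A\\-B&bI\end{pmatrix},\qquad AB=BA=(v'w'^T)I.\tag{1}$$
Here $A=C(v',w')$ and $B=C(w',v')^T$, formed in $N-1$ variables, are the matrices of $c'$ on the even and odd parts of $\Lambda'$. Formula (1) is the recursion that defines the Suslin matrix. In particular, $\sigma=\operatorname{wt}(x)$.

**Lemma 3.** *Let $v\in Um_N(R)$. The class $\operatorname{wt}(v)$ does not depend on the section, and*
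$$\operatorname{wt}(vg)=\operatorname{wt}(v)+\delta(g)\quad\text{for }g\in GL_N(R),\tag{2}$$
$$\operatorname{wt}(v_1^{s_1},\dots,v_N^{s_N})=s_1\cdots s_N\operatorname{wt}(v)\quad\text{for }s_1,\dots,s_N\ge1.\tag{3}$$

*Proof.* Wedge product and contraction are compatible with change of basis, so
$$C(vg,\,wg^{-T})=(\Lambda^+g)^{-1}\,C(v,w)\,(\Lambda^-g).$$
This gives (2) when $vg$ is given the section $wg^{-T}$.

If $\tilde w$ is another section of $v$, take $g=I+(w-\tilde w)^Tv$. Since $v(w-\tilde w)^T=0$, we have $vg=v$, $wg^{-T}=\tilde w$ and $[g]=0$. By Lemma 2, $\delta(g)=0$. So the two sections give the same class.

For (3), it suffices to raise one entry $a=v_j$ to a power $s$. Choose a section $be_j+w'$ of $a^se_j+v'$. Then $a^{s-1}be_j+w'$ is a section of $v$. The two resulting matrices (1) have the same blocks $A$ and $B$. Both lie in $SL_2$ of the commutative ring $R[A,B]$, and their first rows are $(a^s,A)$ and $(a,A)$. By Mennicke's identity, the first class is $s$ times the second in $K_1(R[A,B])$. Forgetting the block structure gives the same relation in $K(R)$. ∎

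### The factor $\varepsilon$

**Lemma 4.** *For $v\in Um_N(R)$, the element $\varepsilon\operatorname{wt}(v)$ is the class of a matrix in $Sp_m(R)$ for some even $m\ge N$.*

*Proof.* Let $\xi\mapsto\bar\xi$ be the anti-automorphism of $\Lambda$ that fixes $R^N$. It acts on $\Lambda^i$ by $(-1)^{i(i-1)/2}$. Let $\langle\xi,\eta\rangle$ be the coefficient of $e_1\wedge\dots\wedge e_N$ in $\bar\xi\wedge\eta$. This form pairs complementary monomials to $\pm1$ and all other pairs of monomials to $0$. As $N$ is even, it is nondegenerate on $\Lambda^+$. Applying the bar to $\bar\xi\wedge\eta$ gives
$$\langle\eta,\xi\rangle=(-1)^{N(N-1)/2}\langle\xi,\eta\rangle=(-1)^{n+1}\langle\xi,\eta\rangle.$$

Wedging with $v$ is self-adjoint, since $\overline{v\wedge\xi}=\bar\xi\wedge v$. So is $\iota_w$: for $\xi\in\Lambda^i$ and $\eta\in\Lambda^{N+1-i}$,
$$0=\iota_w(\bar\xi\wedge\eta)=(-1)^{i-1}\big(\overline{\iota_w\xi}\wedge\eta-\bar\xi\wedge\iota_w\eta\big).$$
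If $w$ is a section of $v$, then $c(v,w)$ is therefore a self-adjoint involution, hence an isometry. Thus $P=C(v,w)C(e,e)^{-1}$ is an isometry of $\Lambda^+$, of class $\operatorname{wt}(v)$.

If $n$ is even, the form on $\Lambda^+$ is alternating, and we take $P$. If $n$ is odd, the form is symmetric. We then tensor it with the standard symplectic plane and take $P\otimes I_2$, of class $2\operatorname{wt}(v)$. In both cases, a signed permutation of the basis puts the alternating form in standard shape. ∎

## 4. Two lemmas over the universal ring

**Lemma 5.** *Every element of $\varepsilon K(S)$ is the class of a matrix in $Sp_N(S)$.*

*Proof.* These classes form a subgroup, so by (S) it suffices to treat $\varepsilon\sigma$. Lemma 4 gives $h\in Sp_m(S)$ with $m\ge N$ and $[h]=\varepsilon\sigma$.

Suppose $m>N$. By (M1) and (V), we may multiply $h$ by an element of $E_m(S)\cap Sp_m(S)$ to arrange that $eh=e$. Then $h$ preserves the flag $Se\subset e^\perp\subset S^m$ and acts trivially on $Se$ and on $S^m/e^\perp$. So the matrix in $Sp_{m-2}(S)$ that it induces on $e^\perp/Se$ has the same class as $h$. Repeat until $m=N$. ∎

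**Lemma 6.** *If $u\in Um_N(S)$ and $\operatorname{wt}(u)=0$, then $\deg u$ has rank $0$.*

*Proof.* Let $d$ be this rank. Put $z=(x_1^2,x_2,\dots,x_N)$ and $u'=\varphi_z(\varphi_u(u))$. Then $\operatorname{wt}(u')=0$, because $\operatorname{wt}$ commutes with ring homomorphisms. Also $\deg u'=(\deg u)^2H=d^2H$.

If $d\neq0$, then by (M2) the row $u'$ lies in the elementary orbit of $(x_1^{2d^2},x_2,\dots,x_N)$. Lemmas 2 and 3 give $0=\operatorname{wt}(u')=2d^2\sigma$, which contradicts (S). ∎

## 5. Proof of the theorem

Replace $k$ by its subfield of elements algebraic over the prime field. This subfield is perfect, and it is quadratically closed if $k$ is. The row $(a_1,\dots,a_N)$ and a section of it define a homomorphism $S\to R$ with $x_i\mapsto a_i$. It therefore suffices to complete
$$v=(x_1^{r_1},\dots,x_N^{r_N})$$
to a matrix in $Sp_N(S)$.

By Lemma 1 there is $g\in GL_N(S)$ with first row $(x_1,x_2,x_3^2,\dots,x_N^{N-1})$. By Lemma 5 there is $h\in Sp_N(S)$ with $[h]=[g^\varepsilon]$. Lemmas 2 and 3 give
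$$\delta(h)=\varepsilon\,\delta(g)=\varepsilon\operatorname{wt}(eg)=\varepsilon\,(N-1)!\,\sigma.$$

**(a)** Write $r=l\,\varepsilon\,(N-1)!$ and put $u=vh^{-l}$. By (2) and (3),
$$\operatorname{wt}(u)=r\sigma-l\,\delta(h)=0.$$
Since $k$ is quadratically closed, Lemma 6 gives $\deg u=0$. By (M2) and (V), $u=ef$ for some $f\in Sp_N(S)$. Hence $v$ is the first row of the symplectic matrix $fh^l$.

**(b)** Write $r=2l\,\varepsilon\,(N-1)!$ and choose $j$ with $r_j$ even. Let $v_0$ be the row obtained from $v$ by halving the exponent $r_j$. Then $v=\varphi_z(v_0)$, where $z=(x_1,\dots,x_j^2,\dots,x_N)$.

As in (a), the row $u=v_0h^{-l}$ has $\operatorname{wt}(u)=0$, so $\deg u$ has rank $0$. Therefore $\deg\varphi_z(u)=\deg u\cdot H=0$. By (M2) and (V), $\varphi_z(u)=ef$ for some $f\in Sp_N(S)$. Hence $v$ is the first row of the symplectic matrix $f\,\varphi_z(h)^l$. ∎
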